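\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pj}{\mathbb{CP}}
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Lb}{\overline{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Complexity and Poisson structures]{Complexity and Poisson structures of bi-rational maps with invariant surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this letter we study bi-rational maps in dimension $n$ with $n-2$ invariants, not assumed to be in involution. If such a map preserves a rational symplectic structure, we prove that either its degree growth is at most quadratic, or an iterate is covered by the product of an identity map and a single map of a surface. When the entropy is positive, the rank of any invariant Poisson structure is at most $n$ minus the number of moduli of the motion on the level surfaces. We also find all rational Poisson structures of the exponentially growing map (P.ii) of Gubbiotti, Joshi, Tran and Viallet. They are all degenerate, as these authors conjectured.
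\end{abstract}

\maketitle

\section{Introduction}

For bi-rational maps of the plane, complexity and integrability are closely tied. The degrees of the iterates are bounded or grow linearly, quadratically or exponentially \cite{DF}, and one invariant excludes the last case. The model examples are the QRT maps \cite{QRT,Dui}, which translate along a pencil of elliptic curves. In dimension $n$, growth is still at most quadratic when there are $n-1$ invariants \cite{Bel}.

With $n-2$ invariants the picture changes. In dimension four there are symplectic families in the spirit of QRT \cite{CS}, but also maps with two invariants and cubic growth \cite{JV}. Gubbiotti, Joshi, Tran and Viallet \cite{GJTV1} gave two more cubic cases, (P.i) and (Q.i), and a map (P.ii) with two invariants and exponential growth. These rates were inferred from finitely many iterates. They left open whether (P.i) and (Q.i) are symplectic, and conjectured that (P.ii) has no non-degenerate Poisson structure. The three maps have no Lagrangian \cite{GJTV2,Gub}, while the variational maps of the same classification are Liouville integrable and related to Volterra lattices \cite{HRV,HRVZ}. The absence of a Lagrangian, however, does not exclude a symplectic structure.

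We treat this question for all bi-rational maps $\varphi$ of $\Pj^n$, $n\geq3$, with $n-2$ invariants. Let $L$ be the field of rational functions on $\Pj^n$ and let $d_k=\deg\varphi^k$. The \emph{algebraic entropy} is $\lim k^{-1}\log d_k$ \cite{BV}.

\begin{definition}
An \emph{invariant} is a function $I\in L$ with $\varphi^*I=I$. A \emph{Poisson structure of $\varphi$} is a Poisson tensor $J$ with rational coefficients whose bracket satisfies $\varphi^*\{u,v\}=\{\varphi^*u,\varphi^*v\}$. The map is \emph{symplectic} if it has a Poisson structure of generic rank $n$.
\end{definition}

Suppose that $I_1,\dots,I_{n-2}$ are functionally independent invariants, and let $K$ be the algebraic closure of $\Cp(I_1,\dots,I_{n-2})$ in $L$. This is a finite extension, so an iterate of $\varphi$ fixes $K$ pointwise. We replace $\varphi$ by such an iterate, which affects neither polynomial orders of growth nor positivity of the entropy. Then
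\[
F=L\otimes_K\Kb\subset\Lb
\]
is the function field of a smooth projective surface $S$ over $\Kb$, the \emph{generic level surface}. The map $\varphi$ induces a bi-rational map $g$ of $S$, and we write $\sigma=g^*$ for its action on $F$.

\begin{definition}
A \emph{field of definition} of $(S,g)$ is an algebraically closed field $K_0$, with $\Cp\subset K_0\subset\Kb$, over which $(S,g)$ is defined up to bi-rational conjugacy. The \emph{number of moduli} $\Var\varphi$ is the least transcendence degree of such a field over $\Cp$. We say that $\varphi$ is of \emph{product type} if $\Var\varphi=0$.
\end{definition}

Product type means that there are a variety $B$ of dimension $n-2$, a bi-rational map $g_0$ of a complex surface $S_0$, and a dominant rational map $\pi\colon B\times S_0\dashrightarrow\Pj^n$ with
\[
\varphi\circ\pi=\pi\circ(\mathrm{id}\times g_0),
\]
which sends a general $\{b\}\times S_0$ bi-rationally onto a level surface.

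\begin{example}\label{ex:henon}
The map $(a,b,x,y)\mapsto(a,b,y,y^2-x)$ is of product type. It has the invariants $a,b$, preserves $da\wedge db+dx\wedge dy$, and has $d_k=2^k$.
\end{example}

Our main result is that products are the only source of fast growth.

\begin{theorem}\label{th:main}
Let $\varphi$ be a symplectic bi-rational map of $\Pj^n$ with $n-2$ independent invariants. Then either $d_k=O(k^2)$, or $\varphi$ has positive entropy and is of product type, with $g_0$ preserving a rational area form.
\end{theorem}

For positive entropy we can treat Poisson structures of every rank.

\begin{theorem}\label{th:rank}
Let $\varphi$ be a bi-rational map of $\Pj^n$ with $n-2$ independent invariants and positive entropy. The $\Cp$-derivations of $F$ commuting with $\sigma$ form a $\Kb$-vector space of dimension $n-2-\Var\varphi$. Every Poisson structure $J$ of $\varphi$ satisfies
\begin{equation}\label{eq:rank}
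\rk J+\Var\varphi\leq n .
\end{equation}
\end{theorem}

\begin{remark}
For invariants in involution, low growth is what the discrete Liouville theorem \cite{Ves} leads one to expect, and obstructions to that kind of integrability were given in \cite{CR}. The point of Theorem \ref{th:main} is that the brackets of the invariants are arbitrary. Non-zero brackets give vector fields transverse to the level surfaces. A transverse field without poles makes a projective family isotrivial \cite{Bui}, but ours may have poles. We control the poles through the dynamics, by intersection theory on all blow-ups of $S$ as in \cite{BFJ}. We then count leading coefficients, a device borrowed from algebraicity criteria for foliations \cite{BM,Bost}. Descent theorems for dynamical systems under hypotheses of another kind, on heights, are in \cite{CH}.
\end{remark}

Section \ref{sec:vf} proves Theorem \ref{th:rank}, and Section \ref{sec:pol} completes the proof of Theorem \ref{th:main}. In Section \ref{sec:ex} we prove the conjecture on (P.ii). We also show that for generic parameters (P.i) and (Q.i) have exactly cubic growth and are not symplectic, and we give a map with two invariants and quartic growth. The last section lists some open questions.

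\section{Invariant vector fields}\label{sec:vf}

\subsection{Maps of surfaces}
Let $H$ be an effective very ample divisor on $S$. Put $e_j=(g^j)^*H\cdot H=e_{-j}$ and $\lambda=\lim e_j^{1/j}$. Since $\Kb$ is abstractly isomorphic to $\Cp$, the following results apply.

\begin{itemize}
\item[(S1)] If $\lambda=1$, then up to conjugacy there are three cases \cite[Theorem 0.2]{DF}. Either $e_j$ is bounded and an iterate of $g$ lies in the identity component $\Aut^0(S)$; or $e_j$ grows linearly and $g$ preserves a fibration by rational curves; or $e_j$ grows quadratically and $g$ is an automorphism preserving a fibration by curves of genus one.
\item[(S2)] If the growth is quadratic, or if it is linear and $S$ is not rational, this fibration is the only invariant foliation. If the growth is quadratic and $g$ has infinite order on the base, $S$ is bi-rational to an abelian surface \cite[Theorems 1.2 and 3.5, Lemma 2.2, Proposition 3.6]{CF}.
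\item[(S3)] If $\lambda>1$, then $e_j\sim\beta\lambda^j$ with $\beta>0$ \cite{BFJ}. No iterate preserves a fibration \cite{DN}, and so there are finitely many periodic curves \cite{Can}. The periodic points along whose orbit $g$ is a local isomorphism are Zariski dense \cite{Xie}.
\end{itemize}

Clearly $e_k=O(d_k)$. Proposition \ref{pr:types} below, whose proof uses only (S1), (S2) and heights, shows that $d_k$ is polynomially bounded if $\lambda=1$. So $\varphi$ has positive entropy exactly when $\lambda>1$.

\subsection{Formal flows}
In this subsection $Y$ is a smooth projective curve or surface over $\Kb$, with function field $F$, an effective very ample divisor $H$, and a bi-rational map $g$ with $\sigma=g^*$. Let $V$ be a $\Cp$-derivation of $F$ that commutes with $\sigma$ and maps $\Kb$ into itself.

The formal flow $\Phi=\exp(tV)$ is an automorphism of $F((t))$. It commutes with $\sigma$ and preserves $\Omega=\Kb((t))$. Comparing coefficients shows that $F$ and $\Omega$ are linearly disjoint over $\Kb$. Hence their compositum $F_\Omega\subset F((t))$ is the function field of $Y$ over $\Omega$. We call the flow \emph{bi-rational} if $\Phi(F_\Omega)=F_\Omega$.

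Let $E$ be a prime divisor on any smooth projective model dominating $Y$, with local ring $\mathcal O_E$ and uniformizer $z$. The \emph{pole order} $p_E$ is the least $p\geq0$ with $z^pV(\mathcal O_E)\subset\mathcal O_E$. It depends only on the valuation $\ord_E$. On a given model $T$ it vanishes for all but finitely many $E$, so it defines a divisor $P_T=\sum p_EE$. We have
\begin{equation}\label{eq:loss}
\ord_E(V^iu)\geq-2ip_E\qquad(u\in\mathcal O_E).
\end{equation}
Indeed, if $p_E=0$ then $V$ preserves $\mathcal O_E$. Otherwise each application of $V$ lowers the order by at most $p_E+1\leq2p_E$.

Write $\ord_EH$ for the coefficient of $E$ in the pullback of $H$. Let $R_m$ be the $\Kb$-vector space of those $\rho\in F$ for which there is an $r\geq0$ such that
\begin{equation}\label{eq:R}
\ord_E\rho\geq-m\ord_EH-rp_E\quad\text{for all $E$ on all models.}
\end{equation}

\begin{lemma}\label{le:bound}
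Suppose that $P_Y=0$, or that $Y$ is a surface and $\lambda>1$. Then $R_m$ is finite-dimensional and $\dim R_m=O(m^2)$.
\end{lemma}

\begin{proof}
If $P_Y=0$ then $R_m\subset H^0(Y,mH)$, and we are done.

In the second case let $\rho$ be non-constant and satisfy \eqref{eq:R}. Given $j$, choose a model $\pi\colon T\to Y$ on which $\rho$ and $g^{\pm j}\circ\pi$ are morphisms. For $i=0,\pm j$ let $H_i=(g^i\circ\pi)^*H$, and put $D=H_j+H_{-j}$. These divisors are nef, and
\[
H_0\cdot D=2e_j,\qquad D^2\geq2e_{2j}.
\]
Since $V$ commutes with $\sigma$, the morphisms $g^{\pm j}\circ\pi$ push $P_T$ forward to $P_Y$. Therefore $P_T\cdot D=2P_Y\cdot H$, independently of $j$.

The polar divisor $N$ of $\rho$ on $T$ is nef, and $N\leq mH_0+rP_T$. Split $N$ and $H_0$ into components along $D$ and orthogonal to $D$. The Hodge index theorem and the Cauchy--Schwarz inequality then give $(N\cdot H_0)D^2\leq2(N\cdot D)(H_0\cdot D)$. Thus
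\[
N\cdot H_0\leq\frac{4e_j\,(me_j+rP_Y\cdot H)}{e_{2j}} .
\]
The left side is the degree of the polar divisor of $\rho$ on $Y$, so it does not depend on $j$. By (S3) the right side tends to $4\beta m$, whatever the value of $r$.

Now let $W\subset R_m$ be a finite-dimensional subspace, and let $Z$ be the polar divisor on $Y$ of a general element of $W$. Then $W\subset H^0(Y,Z)$ and $Z\cdot H\leq4\beta m$. A non-zero section of $\mathcal O(Z)$ vanishes to order at most $Z\cdot H$ at a given point. Hence $\dim W\leq\frac12(4\beta m+1)(4\beta m+2)$.
\end{proof}

\begin{lemma}\label{le:flow}
Under either hypothesis of Lemma \ref{le:bound}, the flow of $V$ is bi-rational.
\end{lemma}

\begin{proof}
The functions $u\in H^0(Y,H)$ generate $F$ over $\Kb$. It suffices to prove $\Phi(u)\in F_\Omega$ for each of them, since the same argument applies to $-V$. Suppose this fails for some $u$. Then
\[
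\mathcal M=\{\alpha+\alpha'\Phi(u):\alpha,\alpha'\in\Omega R_m\}
\]
has dimension $2\dim R_m$ over $\Omega$.

We claim that the leading coefficient $\rho$ of a non-zero element of $\mathcal M$ lies in $R_{m+1}$. After multiplying by a power of $t$ we have $\alpha,\alpha'\in R_m[[t]]$ and
\[
\alpha+\alpha'\Phi(u)=\rho\,t^l+O(t^{l+1}).
\]
Choose $r$ so that \eqref{eq:R} holds on all of $R_m$, and fix $E$. If $u\in\mathcal O_E$, then \eqref{eq:loss} gives
\[
\ord_E\rho\geq-m\ord_EH-(r+2l)p_E .
\]
Otherwise $1/u\in\mathcal O_E$. Then the same bound holds for $\rho/u$, which is the leading coefficient of $\alpha\Phi(1/u)+\alpha'$. Since $\ord_Eu\geq-\ord_EH$, the claim follows.

Choose elements of $\mathcal M$ whose leading coefficients form a basis of the span of all leading coefficients. By successive approximation in powers of $t$, they span $\mathcal M$ over $\Omega$. Hence $2\dim R_m\leq\dim R_{m+1}$ for all $m$. As $1\in R_0$, we get $\dim R_m\geq2^m$, against Lemma \ref{le:bound}.
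\end{proof}

\begin{lemma}\label{le:descent}
Let $K_0$ be a field of definition of $(Y,g)$ of least transcendence degree. If the flow of $V$ is bi-rational, then $V(K_0)=0$.
\end{lemma}

\begin{proof}
Up to conjugacy, $(Y,g)$ is the member at a generic point $b\in B(K_0)$ of a family of bi-rational maps over a complex affine variety $B$, where $\dim B$ is the transcendence degree of $K_0$. Bi-rationality of the flow says that the members at $b$ and at $\Phi(b)\in B(\Omega)$ are conjugate over $\Omega$.

Suppose $V(K_0)\neq0$. Then some coordinate $x$ on $B$ has $x(\Phi(b))\notin\Kb$. The conjugacy is defined over a finitely generated $\Kb$-algebra $A\subset\Omega$ containing the coordinates of $\Phi(b)$. At each $\Kb$-point of a dense open subset of $\operatorname{Spec}A$, it specializes to a conjugacy between the members at $b$ and at some $b'\in B(\Kb)$. On this subset $x(b')$ is non-constant, so it takes all but finitely many values in $\Kb$. We may therefore arrange $x(b')\in\Cp$. Then $\Cp(b')$ has transcendence degree less than $\dim B$, contrary to the choice of $K_0$.
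\end{proof}

\begin{remark}
Lemma \ref{le:flow} fails in general when $\lambda=1$. The map $(a,x,y)\mapsto(a,x+1,ay)$ commutes with $\partial_a+(xy/a)\partial_y$, whose flow multiplies $y$ by $(1+t/a)^x$.
\end{remark}

\subsection{Exponential growth}
We return to the level surface $S$.

\begin{lemma}\label{le:vertical}
If $\lambda>1$, no non-zero $\Kb$-linear derivation $V$ of $F$ commutes with $\sigma$.
\end{lemma}

\begin{proof}
Take a periodic point $q$ as in (S3), of period $m$, at which $V$ is regular and non-zero. If $u$ is regular at $q$, then $V^i(\sigma^mu-u)=\sigma^mV^iu-V^iu$ vanishes at $q$ for all $i$. So $g^m$ fixes the formal integral curve of $V$ through $q$ pointwise, and $q$ lies on a curve of fixed points of $g^m$. Such points $q$ are Zariski dense. This gives infinitely many periodic curves, against (S3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rank}]
By (S3) the fixed field of $\sigma$ is $\Kb$, so every derivation commuting with $\sigma$ preserves $\Kb$. By Lemma \ref{le:vertical} it is determined by its restriction to $\Kb$. By Lemmas \ref{le:flow} and \ref{le:descent} this restriction vanishes on a field of definition $K_0$ of transcendence degree $\Var\varphi$. Conversely, a $K_0$-derivation of $\Kb$ extends by zero on the function field of the model over $K_0$, and this extension commutes with $\sigma$. This proves the dimension formula.

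The Hamiltonian fields $X_i=\{\,\cdot\,,I_i\}$ extend uniquely from $L$ to $F$ and commute with $\sigma$. So their span has dimension at most $n-2-\Var\varphi$. The forms $dI_i$ span a subspace of codimension two, and \eqref{eq:rank} follows.
\end{proof}

\section{Polynomial growth}\label{sec:pol}

For $u\in L$ let $h(u)$ be its degree as a rational function on $\Pj^n$. This is the Weil height of the function field $L$, and it extends to $\Lb$. We use the standard properties of such heights \cite{Lang}. If $u_1,u_2$ is a transcendence basis of $F$ over $\Kb$, then
\begin{equation}\label{eq:height}
d_k\asymp1+h(\sigma^ku_1)+h(\sigma^ku_2).
\end{equation}
Indeed, each $u_i$ is a rational function of the coordinates over $\Kb$, each coordinate is a root of a monic polynomial over $\Kb(u_1,u_2)$, and these relations persist under $\sigma^k$.

\begin{lemma}\label{le:aut}
Let $Y$ be a smooth projective variety over an algebraically closed field $K_1$, with $K_1(Y)\subset\Lb$. If $g\in\Aut^0(Y)$ and $u\in K_1(Y)$, then $h(u\circ g^k)=O(k^2)$. If $Y=\mathbb P^1$, the bound is $O(k)$.
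\end{lemma}

\begin{proof}
Let $\xi\in Y(\Lb)$ be the generic point and let $H$ be ample. Then $h(u\circ g^k)=O(1+h_H(g^k\xi))$. The class $g^*H-H$ lies in $\operatorname{Pic}^0(Y)$, on which $\Aut^0(Y)$ acts trivially. So $(g^*-1)^2H=0$, and the sequence $h_H(g^k\xi)$ has bounded second differences. On $\mathbb P^1$ its first differences are already bounded.
\end{proof}

\begin{proposition}\label{pr:types}
Suppose that $\lambda=1$. After passing to an iterate, either $d_k=O(k^2)$ or one of the following holds.
\begin{itemize}
\item[(R)] The degrees $e_j$ grow linearly, and $g$ preserves a ruling $S\to C$ over a curve of genus one, acting on $C$ by a translation of infinite order. Here $d_k=O(k^3)$.
\item[(A)] The degrees $e_j$ grow quadratically, $S$ can be taken abelian, and $g$ has infinite order on the base of its fibration. Here $d_k=O(k^4)$.
\end{itemize}
In these two cases every power $\sigma^m$, $m\geq1$, has fixed field $\Kb$.
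\end{proposition}

\begin{proof}
We go through (S1). The bounded case follows from Lemma \ref{le:aut} and \eqref{eq:height}. In the other cases let $S\to C$ be the invariant fibration, let $M=\Kb(C)$, and fix a non-constant $u\in M$.

Suppose an iterate acts trivially on $C$. Then a further iterate lies in $\Aut^0$ of the generic fibre, a curve over $\overline M$. Lemma \ref{le:aut} gives $d_k=O(k^2)$, as in \cite{Bel}. So assume that $g$ has infinite order on $C$.

In the linear case $F=M(y)$, and $\sigma$ acts on $y$ by a M\"obius transformation with matrix $A\in\mathrm{GL}_2(M)$. The matrix of $\sigma^k$ is $\sigma^{k-1}(A)\cdots\sigma(A)A$. The height of a product of matrices is at most the sum of their heights, so
\begin{equation}\label{eq:sum}
d_k=O\Big(\sum_{j\leq k}\big(1+h(\sigma^ju)\big)\Big).
\end{equation}
By Lemma \ref{le:aut} this is $O(k^2)$ if $C$ is rational. Otherwise $C$ has genus one and we obtain (R).

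In the quadratic case we may take $S$ abelian by (S2), and $g(x)=\alpha(x)+x_0$. The eigenvalues of $\alpha$ on first homology have modulus one, so they are roots of unity. After iteration $(\alpha-1)^2=0$. With $\xi$ the generic point and $\xi'=g\xi-\xi$, we have
\[
g^k\xi=\xi+k\xi'+\tbinom k2(\alpha-1)\xi'.
\]
The N\'eron--Tate height is quadratic, so $d_k=O(k^4)$.

Finally, a non-constant function on $S$ fixed by $\sigma^m$ would give a $g^m$-invariant fibration with finite order on its base. In cases (R) and (A) this contradicts (S2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $\lambda>1$ or that (R) or (A) holds. The fixed field of $\sigma$ is then $\Kb$, so the skew matrix $\Pi=(\{I_i,I_j\})$ has entries in $\Kb$. Its size $n-2$ is even.

If $\Pi$ were singular, its kernel would have dimension at least two. The fields $X_i$ are independent, because $J$ is non-degenerate. Two combinations of them would then be independent $g$-invariant vector fields on $S$. This contradicts Lemma \ref{le:vertical} or (S2). Hence $\Pi$ is invertible, and
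\begin{equation}\label{eq:lift}
\text{every derivation $\delta$ of $\Kb$ extends to a derivation $V$ of $F$ commuting with $\sigma$.}
\end{equation}

\emph{Case $\lambda>1$.} By \eqref{eq:rank}, $\Var\varphi=0$. Since $\Pi$ is invertible, the symplectic form restricts to a non-zero invariant area form on a general level surface.

\emph{Case} (A). We first show that $g$ has no periodic irreducible curve $Z$. If $Z^2>0$, then $Z$ is ample and $e_j$ is bounded. If $Z^2=0$, then $Z$ is a fibre of a quotient map onto an elliptic curve. An iterate of $g$ acts on this curve with a fixed point, hence with finite order. Both outcomes contradict Proposition \ref{pr:types}.

The divisor $P_S$ of any $V$ in \eqref{eq:lift} is $g$-invariant, so it is zero. By Lemmas \ref{le:flow} and \ref{le:descent}, every $\delta$ vanishes on $K_0$, and thus $K_0=\Cp$. Choose $u_1,u_2$ in \eqref{eq:height} in the function field of the complex model $S_0$. On that field $h$ is bounded by a constant times the degree on $S_0$. Hence $d_k=O(e_k)=O(k^2)$.

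\emph{Case} (R). We first show that each $V$ in \eqref{eq:lift} preserves $M=\Kb(C)$. Let $\partial\neq0$ be a translation-invariant vector field on $C$, and let $V_0$ be any derivation of $M$ extending $\delta$. Then $V|_M=V_0+\rho\,\partial$ for some $\rho\in F$. Commutation with $\sigma^j$ gives
\[
(\sigma^j\rho-\rho)\,\partial=V_0-\sigma^jV_0\sigma^{-j}.
\]
So $\sigma^j\rho-\rho$ lies in $M$, and its degree is at most twice that of the polar divisor of $V_0$. Suppose $\rho\notin M$. Then $\rho$ and a non-constant $u\in M$ form a transcendence basis of $F$, and their images under $\sigma^j$ have bounded degree on $S$. The argument for \eqref{eq:height}, applied on $S$, shows that $e_j$ is bounded. This is false, so $\rho\in M$.

The poles of $V|_M$ form a finite set invariant under a translation of infinite order, so there are none. By Lemmas \ref{le:flow} and \ref{le:descent} applied to $C$, the curve and its translation are defined over $\Cp$. Choose $u$ on this complex model. The functions $\sigma^ju$ all have the same degree there, so their heights are bounded. Now \eqref{eq:sum} gives $d_k=O(k)$.
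\end{proof}

\section{Notable examples}\label{sec:ex}

The recurrences of \cite{GJTV1} are written below in affine form. Each defines a map $(w_0,\dots,w_3)\mapsto(w_1,\dots,w_4)$.

\subsection{The map (P.ii)}
This map is
\begin{equation}\tag{P.ii}
(w_4-w_2)(1+\mu w_3^2)=(w_2-w_0)(1+\mu w_1^2).
\end{equation}
It is linear for $\mu=0$, and otherwise we rescale to $\mu=1$. The quantity $c_j=(w_{j+1}-w_{j-1})(1+w_j^2)$ has period two, and
\begin{equation}\label{eq:red}
w_{j+1}=w_{j-1}+\frac{c_j}{1+w_j^2}.
\end{equation}
Put $a=c_1$ and $b=c_2$. Then $(a,b,w_0,w_1)$ are bi-rational coordinates, and the invariants of \cite{GJTV1} are $-ab$ and $a^2+b^2$. Here $K=\Cp(a,b)$ and $g(w_0,w_1)=(w_2,w_3)$.

\begin{theorem}\label{th:Pii}
For $\mu\neq0$, no iterate of \textup{(P.ii)} preserves a non-zero rational vector field, and the number of moduli is two. The Poisson structures of \textup{(P.ii)} are exactly those for which $a,b$ are Casimirs and
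\[
\{w_0,w_1\}=\Psi(a,b),\qquad\Psi\in\Cp(a,b),\quad\Psi(b,a)=-\Psi(a,b).
\]
In particular they are all degenerate.
\end{theorem}

\begin{proof}
\emph{Step 1: $\lambda>1$.} Consider a solution of \eqref{eq:red} in rational functions on a smooth curve. Suppose that at some point $w_{i-1}$ is finite and $\zeta=1+w_i^2$ vanishes. Induction on $l\geq0$ gives, near that point,
\begin{equation}\label{eq:pattern}
w_{i+2l}=w_i+O(\zeta^2),\qquad w_{i+2l+1}=(l+1)c_i/\zeta+O(1).
\end{equation}
We count poles in the manner of \cite{Hal}. Fix $w_0=0$ and let $w_1$ vary. At $w_1=\infty$ the even terms vanish and the odd terms are infinite. At a finite point apply \eqref{eq:pattern} to the first $i$, if any, with $1+w_i^2=0$. It follows that every zero of $1+w_j^2$ is a pole of $w_{j+1}$ of the same order. So $\deg w_{j+1}\geq2\deg w_j$, and $\lambda>1$.

Now let $V$ be a derivation of $F$ commuting with $\sigma^N$, $N\geq1$. By (S3) it restricts to a derivation $\delta$ of $\Kb$.

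\emph{Step 2: $V$ is regular on the affine plane.} Let $\mathbb A_j$ be the plane over $\Kb$ with coordinates $(w_j,w_{j+1})$. Equation \eqref{eq:red} identifies $\mathbb A_{j-1}$ with $\mathbb A_j$ away from $1+w_j^2=0$. Since $V$ commutes with $\sigma^N$, its polar curves in $\mathbb A_j$ have degree bounded independently of $j$.

Let $Z$ be an irreducible polar curve. Follow it through the planes, and let $D_j$ be the degree of $w_j$ on the smooth projective model of $Z$. Whenever $Z$ lies in both $\mathbb A_{j-1}$ and $\mathbb A_j$, equation \eqref{eq:red} gives
\begin{equation}\label{eq:convex}
2D_j=\deg(w_{j+1}-w_{j-1})\leq D_{j-1}+D_{j+1}.
\end{equation}
Suppose $Z$ becomes a component of $1+w_j^2=0$ in $\mathbb A_{j-1}$. Then $D_j=0$ and $D_{j-1}=1$. By induction with \eqref{eq:convex}, $Z$ lies in all earlier planes and $D_{j-l}\geq l$, against the degree bound. Such a component in $\mathbb A_j$ is excluded in the same way, going forwards.

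So $Z$ lies in every plane. The sequence $D_j$ is then bounded and convex on $\mathbb Z$, hence constant, and it is positive. Equality in \eqref{eq:convex} means that $w_{j-1}$ and $w_{j+1}$ never share a pole. At a pole of $w_1$, therefore, $w_{-1}$ is finite and $1+w_0^2=0$. By \eqref{eq:pattern}, $w_3$ has a pole there too, a contradiction.

\emph{Step 3: $\delta$ annihilates multipliers.} Let $q\in\mathbb A_0$ lie on a regular orbit of \eqref{eq:red} of period four. Let $\tau$ be the trace of the differential of $g^2$ at $q$, whose determinant is one. We claim that $\delta\tau=0$.

We may assume $\tau\notin\Cp$, so that no eigenvalue is a root of unity. The functions $\sigma^{2N}u-u$, with $u$ regular at $q$, then generate the maximal ideal $\mathfrak m$ of $q$. Hence $V(\mathfrak m)\subset\mathfrak m$. In a basis of $\mathfrak m/\mathfrak m^2$, $V$ acts as $\delta+\Gamma$ for some matrix $\Gamma$. It commutes with the matrix $\Lambda$ of $\sigma^{2N}$, so $\delta\Lambda=[\Lambda,\Gamma]$ and $\delta\operatorname{tr}\Lambda=0$. Since $\operatorname{tr}\Lambda$ is a non-constant polynomial in $\tau$ over $\mathbb Z$, the claim follows.

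\emph{Step 4: orbits of period four.} Put
\[
s=w_2+w_0,\quad s'=w_2-w_0,\quad r=w_3+w_1,\quad r'=w_3-w_1 .
\]
By \eqref{eq:red}, period four requires $w_0^2+w_2^2=w_1^2+w_3^2=-2$. Then $1+w_1^2=-rr'/2$ and $1+w_2^2=ss'/2$, and the full conditions read
\[
s^2+s'^2=r^2+r'^2=-4,\qquad a=-\tfrac12rr's',\qquad b=\tfrac12sr's'.
\]
They have a solution with $r^2=a^2/z$ and $s^2=b^2/z$ for each of the three roots $z_i$ of
\begin{equation}\label{eq:cubic}
4z^3=(4z+a^2)(4z+b^2).
\end{equation}
The linearization of \eqref{eq:red} is $dw_{j+1}=dw_{j-1}+A_j\,dw_j$, where
\[
A_j=-\frac{2c_jw_j}{(1+w_j^2)^2}=
\begin{cases}4s'w_j/(rr'),&j\text{ odd},\\-4r'w_j/(ss'),&j\text{ even}.\end{cases}
\]
Using $w_1w_3=(r^2+2)/2$ and $w_0w_2=(s^2+2)/2$, we find
\[
\tau=2+(A_1+A_3)(A_2+A_4)+A_1A_2A_3A_4=-14+64\,\theta(z),
\]
with $\theta(z)=(1+2z/a^2)(1+2z/b^2)$. From \eqref{eq:cubic},
\begin{align*}
\sum_i\theta(z_i)&=3+\frac{16(a^2+b^2+4)}{a^2b^2},\\
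\prod_i\theta(z_i)&=\frac{(a^4+4a^2-2b^2)(b^4+4b^2-2a^2)}{a^4b^4}.
\end{align*}
Along the line $a=\infty$ the sum restricts to the non-constant function $3+16/b^2$, while the product has a pole. So the two are algebraically independent. By Step 3, $\delta$ annihilates both, so $\delta=0$. Lemma \ref{le:vertical} gives $V=0$, and Theorem \ref{th:rank} gives two moduli.

\emph{Step 5: Poisson structures.} The Hamiltonian fields of $a$ and $b$ commute with $\sigma$, so they vanish. Thus $J=\Psi\,\partial_{w_0}\wedge\partial_{w_1}$ in the coordinates $(a,b,w_0,w_1)$. Since $g$ preserves area, $\Psi$ is fixed by $\sigma$ and lies in $\Cp(a,b)$. One step of (P.ii) exchanges $a$ and $b$, and $\{w_1,w_2\}=-\{w_0,w_1\}$. So invariance amounts to the antisymmetry of $\Psi$. Every such tensor satisfies the Jacobi identity.
\end{proof}

Thus the structure obtained in \cite{GJTV1} by the method of \cite{BHQ} is the only one, up to multiplication by an invariant.

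\subsection{The map (P.i) and its dual (Q.i)}
In the deflated variables $v_j=w_jw_{j+1}$ of \cite{GJTV1}, these maps read
\begin{gather}
(v_2+\mu)v_3+(v_1+\mu)v_0+(v_1+v_2)^2+\nu(v_1+v_2)+a/d=0,\tag{P.i}\\
(v_2+\mu)v_3+v_2^2+\chi v_2=(v_1+\mu)v_0+v_1^2+\chi v_1,\tag{Q.i}
\end{gather}
where $a,d,\alpha,\beta,\mu,\nu$ are now parameters and $\chi=\alpha/\beta-2\mu-\nu$.

We use a consequence of the Lang--N\'eron theorem \cite[Chapter 6]{Lang}. On an elliptic curve with non-constant modular invariant over a complex function field, a point of infinite order has positive N\'eron--Tate height.

\begin{proposition}
Suppose that $\mu,\nu$ and $a/d$, respectively $\mu,\nu$ and $\alpha/\beta$, are algebraically independent over $\mathbb Q$. Then \textup{(P.i)}, respectively \textup{(Q.i)}, has $d_k\asymp k^3$, and none of its iterates is symplectic.
\end{proposition}

\begin{proof}
Put $U_j=v_j+\mu$ and $\eta_j=U_j(U_{j-1}+U_j+U_{j+1}-\gamma)$. Substitution turns the two equations into
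\begin{align*}
\text{(P.i):}&\quad\eta_{j+1}+\eta_j=\kappa,&&\gamma=5\mu-\nu,\quad\kappa=2\mu\nu-4\mu^2-a/d,\\
\text{(Q.i):}&\quad\eta_{j+1}=\eta_j,&&\gamma=5\mu+\nu-\alpha/\beta .
\end{align*}
So the map $\psi\colon(U_0,U_1,U_2)\mapsto(U_1,U_2,U_3)$ is defined over $\mathbb E=\mathbb Q(\gamma,\kappa)$, respectively $\mathbb E=\mathbb Q(\gamma)$, and $\mu$ is transcendental over $\mathbb E$.

The map $\psi$ has infinite order. Indeed, it has a fixed point $U_j=U$, where $2U(3U-\gamma)=\kappa$ for (P.i) and $U=1$ for (Q.i). Two of the multipliers there have the transcendental sum $\gamma/U-4$. It follows that the functions $U_j$ are pairwise distinct.

The square $\psi^2$ preserves $\eta_0$, $\eta_1$ and
\[
G=U_0U_1(U_0+U_1-\gamma)-\eta_1U_0-\eta_0U_1 ,
\]
and acts on this biquadratic curve as its QRT translation. The discriminant with respect to $U_0$ is
\[
U_1^4-2\gamma U_1^3+(\gamma^2-2\eta_1+4\eta_0)U_1^2+(2\gamma\eta_1+4G)U_1+\eta_1^2 .
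\]
Since $\gamma\neq0$, the classical invariants $g_2,g_3$ of this quartic have degrees one and two in $G$. So the curve has genus one and non-constant modular invariant. The translation therefore has positive height, and $\deg U_{2j}\asymp j^2$.

In the bi-rational coordinates $(w_0,U_0,U_1,U_2)$ we have
\[
w_{2k}=w_0\prod_{j=0}^{k-1}\frac{U_{2j+1}-\mu}{U_{2j}-\mu}.
\]
As $\mu$ is transcendental over $\mathbb E$, a generic point of any component of $\{U_{2j}=\mu\}$ is a generic point of three-space over $\mathbb E$. At such a point every other $U_l$ is finite and differs from $U_{2j}=\mu$. So no denominator cancels, and $\deg w_{2k}\geq\sum_{j<k}\deg U_{2j}\asymp k^3$.

On the other hand, $g$ preserves the ruling of the level surface over the biquadratic curve. Thus $\lambda=1$, case (A) does not occur, and $d_k=O(k^3)$ by Proposition \ref{pr:types}. The last assertion follows from Theorem \ref{th:main}.
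\end{proof}

\subsection{A map with quartic growth}
Two general points $P,Q$ of the plane lie on a unique curve
\[
y^2=x^3+ax^2+bx+1,
\]
which also contains $s=(0,1)$. Using its group law, set
\[
\varphi(P,Q)=(P+Q,\;Q+s).
\]
This is a bi-rational map of $\Pj^4$ with the two invariants $a,b$. The family contains every complex elliptic curve with a marked point $s$ such that $2s\neq0$. So the modular invariant is non-constant and $s$ has infinite order.

The first component of $\varphi^k$ is $P+kQ+\binom k2s$, so the N\'eron--Tate height gives $d_k\asymp k^4$. By Proposition \ref{pr:types} this is the fastest growth that zero entropy and two invariants allow in dimension four. By Theorem \ref{th:main} the map is not symplectic. Quartic growth itself is not new: unipotent matrices produce it on the rational quotient of the cube of an elliptic curve studied in \cite{OT}.

\section{Conclusions and outlook}

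The examples of \cite{JV,GJTV1} showed that two invariants in dimension four do not force quadratic growth. Theorem \ref{th:main} restores the quadratic bound for symplectic maps with $n-2$ invariants, in any dimension and with no involutivity assumption. The only exceptions are of product type, as in Example \ref{ex:henon}. So cubic or quartic growth always rules out a symplectic structure, and exponential growth does so as soon as the motion has moduli. Theorem \ref{th:Pii} settles the conjecture on (P.ii).

Our results concern rational Poisson structures, the kind sought in \cite{GJTV1}, and do not address transcendental ones. They also leave aside the dual map (Q.ii), for which only one invariant is given there. To treat level sets of higher dimension one needs a substitute for Lemma \ref{le:bound}, whose proof rests on the intersection form of a surface. Finally, we do not know whether a scalar recurrence of order four can have quartic growth.

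\end{document}
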